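# Exact Inference on Linear and Quadratic Programs of Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A candidate solution of a linear program (LP) or quadratic program (QP) with estimated coefficients can be tested through its optimality conditions, which restrict a mean vector to a polyhedron. We prove that, for normal data, the GMM statistic for such a restriction can be referred to Hotelling's $F$ distribution, with degrees of freedom equal to the rank of the conditions that are active in the sample. The level is controlled at every sample size and for every unknown covariance matrix. The numbers of variables and constraints are arbitrary and may exceed the number of observations. The critical values cannot be lowered, and the test uses no constraint qualification, tuning parameter, simulation or sample splitting. The usual proof by conditioning on the active set fails when the variance is estimated, and we replace it with a divergence identity that links adjacent faces of a polyhedron. As applications we obtain finite-sample confidence sets for Markowitz weights and a Gibbons–Ross–Shanken test under short-sale constraints.

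**Keywords:** Mathematical Programming, Many Moment Inequalities, Hotelling's Test, Data-Dependent Degrees of Freedom, Portfolio Selection

&nbsp;

This paper studies confidence sets for the solution of an LP or QP whose coefficients are estimated. Hsieh, Shi and Shum (2017), hereafter HSS, observed that the optimality conditions form a system of moment equalities and inequalities. For a program with $k$ variables and $m$ constraints, they compare a GMM statistic with a $\chi^2_{m+k}$ quantile. This has two drawbacks in large programs. Every constraint costs a degree of freedom, however slack it is. Also, the approximation requires an accurate estimate of a covariance matrix of order $m+k$, and the statistic is undefined once $m+k$ reaches the sample size $n$.

Cox and Shi (2023) removed the first drawback by counting only the inequalities that are active in the sample. Their test is valid in finite samples if the data are normal and the variance is *known*. With an estimated variance, it is valid asymptotically for a fixed number of inequalities.

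We remove both drawbacks in the normal model. Let $h^2$ be the minimized GMM criterion, weighted by the sample covariance matrix, and let $j$ be the rank of the active conditions. Our main result, Theorem 1, is that the test which rejects when

$$\frac{n-j}{j}\,h^2>F_{j,n-j}(1-\alpha)$$

has level $\alpha$ for every polyhedral hypothesis, in every dimension, and for every covariance matrix. Section 3 defines $h$ so that no matrix has to be inverted. When there are only equalities, the theorem is Hotelling's.

The result does not follow from its known-variance counterpart. With a known variance, the test is valid conditionally on each active set. With an estimated variance, the conditional rejection probability can be arbitrarily close to one. We have to show that over-rejection on some active sets is always offset on others.

Section 1 sets up the problem and reviews earlier work, and Section 2 gives examples. Section 3 states the results, and Section 4 proves the main theorem. Section 5 treats portfolio selection.

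## 1 Linear Programming and Quadratic Programming

### 1.1 Optimality conditions

The parameter $\theta\in\mathbb R^k$ solves

$$\min\ c'\theta+\tfrac12\theta'Q\theta\quad\text{s.t.}\quad A\theta\ge b,\ \ \theta\in\Theta. \tag{1}$$

Here $A$ is $m\times k$, $Q$ is symmetric positive semi-definite, and the polyhedron $\Theta$ collects the known constraints. An LP has $Q=0$. Throughout, an equality is written as a pair of inequalities.

Let $N_\Theta(\theta)$ be the normal cone of $\Theta$ at $\theta$. Since the constraints are linear, the following characterization needs no constraint qualification. A point $\theta\in\Theta$ solves (1) if and only if, for some $\lambda\ge0$,

$$\begin{pmatrix}A'\lambda-c-Q\theta\\ b-A\theta\end{pmatrix}\in\mathcal N(\theta,\lambda):=N_\Theta(\theta)\times\{v\in\mathbb R^m: v\le0,\ \lambda'v=0\}. \tag{2}$$

### 1.2 The sampling model

We observe $n$ independent, identically distributed, jointly normal arrays $(A_i,b_i,c_i,Q_i)$ with mean $(A,b,c,Q)$. Their covariance matrix is unknown. It may be singular, so some coefficients may be free of error.

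Fix $(\theta,\lambda)$, and let $X_i(\theta,\lambda)$ be the left side of (2) evaluated at observation $i$. These vectors are i.i.d. normal, and (2) says that their mean lies in a known polyhedron. This is the hypothesis we test.

### 1.3 Related literature

Classical tests of inequality constraints use mixtures of $\chi^2$ or $F$ distributions at a least favorable point. See Perlman (1969) for an unknown covariance matrix and Wolak (1987) for regression. The equality case of Theorem 1, in which the mean is at the vertex of a cone, is essentially contained in that theory. Our contribution is the inequality at all other null points.

Tests that take their degrees of freedom from the observed face are studied by Wollan and Dykstra (1986) and Susko (2013). The closest results to ours are those of Al Mohamad, van Zwet, Cator and Goeman (2020) and Cox and Shi (2023). They prove finite-sample validity over the whole null hypothesis for a known covariance matrix. Our test is the Hotelling form of theirs. To our knowledge, its finite-sample validity has not been established for an unknown covariance matrix, even when there are fewer inequalities than observations.

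Cox, Shi and Shimizu (2025) and Goff and Mbakop (2025) give asymptotic tests for linear systems with a bounded number of estimated coefficients, under rank or conditioning assumptions. Growing dimensions are handled with maxima of $t$-statistics by Chernozhukov, Chetverikov and Kato (2019), and with a bootstrap by Fang, Santos, Shaikh and Torgovitsky (2023). Koning and Bekker (2019) use randomization under symmetry. Takatsu and Kuchibhotla (2025) and Bai et al. (2026) split the sample. These methods do not require normality, and in that respect they are more general than ours. Our test uses the whole sample, adapts to slack constraints without tuning, and has a finite-sample guarantee with tabulated critical values.

## 2 Examples

**Example 1: Intersection bounds.** The maximum $\theta$ of $m$ means solves an LP. A value $\theta$ is correct when one mean equals $\theta$ and the others do not exceed it. For each choice of the binding mean, this is a polyhedral hypothesis. If no other constraint is active in the sample, our test is Student's two-sided $t$-test, however large $m$ is.

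**Example 2: Parameters bounded by linear programs.** Many partially identified models imply that $\mathbb E X=C\delta$ for some $\delta\ge0$, where $C$ is known (Fang et al., 2023). Fixing the value of a linear functional of $\delta$ again restricts $\mathbb EX$ to a polyhedron. Theorem 1 places no limit on either dimension of $C$.

**Example 3: Portfolio selection.** The optimality conditions of a long-only portfolio consist of equalities for the assets held and inequalities for all other assets. The universe of assets is often larger than the number of periods observed. We return to this example in Section 5.

## 3 Inference on the parameter vector $\theta$

### 3.1 The test

Let $X_1,\dots,X_n$ be i.i.d. $N(\nu,\Sigma)$ in $\mathbb R^d$, with $n\ge2$. The null hypothesis is $\nu\in\mathcal N=\{v:Bv\le\gamma\}$. Consider the convex QP

$$\min_{\pi\in\mathbb R^n}\ \sum_i\pi_i^2\quad\text{s.t.}\quad\sum_i\pi_i=1,\quad\sum_i\pi_iX_i\in\mathcal N. \tag{3}$$

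The weights may be negative. If (3) is infeasible, set $h=\infty$. Otherwise let $\hat\pi$ be its unique solution, and let $\hat B$ collect the rows of $B$ that hold with equality at $\sum_i\hat\pi_iX_i$. Define

$$h=\Big(n\sum_i\hat\pi_i^2-1\Big)^{1/2},\qquad j=\operatorname{rank}(\hat B\hat\Sigma\hat B'),$$

where $\hat\Sigma=n^{-1}\sum_i(X_i-\bar X)(X_i-\bar X)'$. If $0<h<\infty$, then $1\le j\le n-1$.

Problem (3) is the Euclidean likelihood problem of Owen (2001). When $\hat\Sigma$ is nonsingular,

$$h^2=\min_{v\in\mathcal N}\ (\bar X-v)'\hat\Sigma^{-1}(\bar X-v).$$

Thus, for hypothesis (2), $nh^2$ is the HSS statistic minimized over the slack variables.

Let $q_j=\frac{j}{n-j}F_{j,n-j}(1-\alpha)$. This is the $1-\alpha$ quantile of a ratio $\chi^2_j/\chi^2_{n-j}$ of independent variables. **The test rejects if $0<h<\infty$ and $h^2>q_j$.**

**Theorem 1** (Finite-sample validity). *For every $n\ge2$, $d\ge1$, $\alpha\in(0,1)$, positive semi-definite $\Sigma$, polyhedron $\mathcal N$, and $\nu\in\mathcal N$,*

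$$\Pr(\text{reject})\le\alpha\Pr(0<h<\infty)\le\alpha .$$

*The first inequality is an equality if $\mathcal N-\nu$ is a cone.*

If $\mathcal N$ is an affine subspace of codimension $j<n$ and $\Sigma$ is nonsingular, the test is Hotelling's and its size is $\alpha$. Hence no $q_j$ can be replaced by a smaller number.

The gain from counting only active conditions can be large. Take $n=120$, $d=100$ and $\alpha=0.05$. Hotelling's critical value for $nh^2$ with all 100 degrees of freedom exceeds 1100. With five active conditions, ours is about 12.

The bound can be nearly attained with $d>n$. Let $\mathcal N=\{v\le0\}$, $\nu=0$ and $\Sigma=I$. Problem (3) is then feasible when $-\mathbf 1$ and the $d$ columns of the data matrix lie in a common half-space. By Wendel (1962), this has probability $2^{-d}\sum_{i<n}\binom di$. The rejection probability therefore tends to $\alpha$ whenever $d/n$ tends to a limit in $(0,2)$.

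For fixed $\mathcal N$ and nonsingular $\hat\Sigma$, the pair $(nh^2,j)$ is the one used by Cox and Shi (2023), and $nq_j\to\chi^2_j(1-\alpha)$. Their asymptotic guarantee for non-normal data therefore carries over under their assumptions.

### 3.2 Confidence sets

Let $CS$ be the set of $\theta\in\Theta$ such that, for some $\lambda\ge0$, the test applied to the data $X_i(\theta,\lambda)$ and the polyhedron $\mathcal N(\theta,\lambda)$ does not reject.

**Proposition 1** (LP and QP inference). *In the model of Section 1.2, every solution $\theta^*$ of (1) satisfies $\Pr(\theta^*\in CS)\ge1-\alpha$, for all $n\ge2$, $m$ and $k$.*

*Proof.* Choose a multiplier $\lambda^*$ for which (2) holds, and apply Theorem 1 at $(\theta^*,\lambda^*)$. ∎

The solution and the multiplier may be non-unique or degenerate.

When $A$ is known, $\lambda$ can be eliminated. For $I\subset\{1,\dots,m\}$, test whether the mean of $(-c_i-Q_i\theta,\ b_i-A\theta)$ lies in the polyhedron

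$$\big(N_\Theta(\theta)-\{A_I'\lambda:\lambda\ge0\}\big)\times\{v\le0:v_I=0\}.$$

Retain $\theta$ if some $I$ is not rejected. The same proof gives coverage. When $b$ is also known, all constraints can be placed in $\Theta$, and each candidate $\theta$ requires a single convex QP.

### 3.3 Slack constraints and power

The next result shows that clearly slack constraints have almost no effect on the test, under the null or under nearby alternatives. It does not assume that $\nu\in\mathcal N$.

Divide the rows of $B$ into a set $I$ of $r$ rows and $M$ other rows. Suppose that each row $l\notin I$ has $\sigma_l^2=B_l\Sigma B_l'>0$ and slack $\gamma_l-B_l\nu\ge\delta\sigma_l$. Let $(\pi^I,h^I,j^I)$ be computed from the rows in $I$ alone.

**Proposition 2** (Oracle property). *Let $\tau>0$ and $0<\eta\le1$ satisfy $\delta\ge\eta+(2\sqrt r+4\tau)/\sqrt n$. Then*

$$\Pr\big(h^I\le\eta\ \text{ and }\ (h,j)\ne(h^I,j^I)\big)\le(M+2)e^{-\tau^2/2}.$$

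*Proof.* The errors in the rows $I$ are a linear function of a standard normal matrix $Z$ with $n$ rows and at most $r$ columns. The $n$ errors in a row $l\notin I$ can be written as $\sigma_l\big(Ze_l+(1-|e_l|^2)^{1/2}\varepsilon_l\big)$. Here $|e_l|\le1$, and $\varepsilon_l$ is standard normal and independent of $Z$, hence of $\pi^I$.

Each of the following $M+2$ bounds fails with probability at most $e^{-\tau^2/2}$:

$$|Z'\mathbf 1|/\sqrt n\le\sqrt r+\tau,\qquad\|Z\|_{\rm op}\le\sqrt n+\sqrt r+\tau,\qquad\varepsilon_l'\pi^I\le\tau|\pi^I|\quad(l\notin I).$$

The first and third are standard Gaussian tail bounds. For the second, see Davidson and Szarek (2001, Theorem II.13).

If $h^I\le\eta$, then $|\pi^I-\mathbf 1/n|\le\eta/\sqrt n$ and $|\pi^I|\le\sqrt{2/n}$. When all the bounds hold, the $\pi^I$-weighted error in row $l$ is therefore less than $\sigma_l\{\eta+(2\sqrt r+4\tau)/\sqrt n\}$. So $\pi^I$ satisfies every omitted row strictly. It then solves (3), with the same active set. ∎

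Suppose that $\delta$ is fixed, $r+\log M=o(n)$, and $h^I\to0$ in probability. Then the test agrees, with probability tending to one, with the test that knows $I$. If $I$ consists of equalities, that test is Hotelling's. The number of slack constraints can thus be almost exponential in $n$ at no cost in local power.

The test does not reject when (3) is infeasible. This can happen under the null, and it can also happen at distant alternatives when $d\ge n$. To exclude such alternatives, one can add one-sided $t$-tests of the individual rows at a small total Bonferroni level $\beta$. The combined test has level $\alpha+\beta$.

## 4 Proof of Theorem 1

### 4.1 Why conditioning fails

Let $d=2$ and $\mathcal N=\{v\le0\}$. Let $X_{i1}\sim N(-1,1)$ and $X_{i2}=X_{i1}+1+\sigma\varepsilon_i$, where the $\varepsilon_i$ are independent standard normal errors. The null hypothesis holds.

Suppose $\bar X_1>0$, and compute $\pi$ and $h$ from the first constraint alone. Then $\sum_i\pi_iX_{i2}=1+\sigma\pi'\varepsilon$. Given the first coordinates, the probability that only the first constraint is active is therefore

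$$\Phi\Big(-\frac{\sqrt n}{\sigma\sqrt{1+h^2}}\Big).$$

As $\sigma\to0$, this factor drives the conditional law of $h$, given that active set, to infinity. The conditional rejection probability tends to one. A proof must therefore treat the active sets jointly.

### 4.2 Reduction to a random direction

In this section, the letters $a,s,t,x,y,z$ have local meanings.

Let $P\subset\mathbb R^n$ be a polyhedron containing the origin. For a unit vector $u$, let $p(u)$ be the shortest vector in $P\cap\{p:\langle u,p\rangle=1\}$. Put $h(u)=(|p(u)|^2-1)^{1/2}$, with $h(u)=\infty$ if this set is empty. Let $j(u)$ be the codimension in $\mathbb R^n$ of the smallest face of $P$ that contains $p(u)$.

**Proposition 3** (Geometric form). *If $u$ is uniform on the unit sphere, then*

$$\Pr(0<h<\infty,\ h^2>q_j)\le\alpha\Pr(0<h<\infty),$$

*with equality if $P$ is a cone.*

To deduce Theorem 1, let $G$ be the matrix with rows $(X_i-\nu)'$, and set

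$$P=\{p:\nu+G'p/\sqrt n\in\mathcal N\},\qquad u=\mathbf 1/\sqrt n.$$

The null hypothesis says that $0\in P$, and $P$ is a cone if $\mathcal N-\nu$ is. Problem (3) gives $p(u)=\sqrt n\hat\pi$, so the two definitions of $h$ agree.

The normal space of the face at $p(u)$ is the column space of $G\hat B'$. The statistic $j$ of Section 3 is the dimension of the projection of this space on $u^\perp$. Both statistics are thus functions of $(P,u)$ that are unchanged by a common rotation. The law of $G$, and hence that of $P$, is invariant under rotations of $\mathbb R^n$. We may therefore take $u$ to be uniform and independent of $P$, and condition on $P$.

The two definitions of $j$ agree unless $u$ lies in the normal space of the face at $p(u)$. For faces of positive dimension this has probability zero. The event that $p(u)$ is a given vertex also has probability zero, since it requires $\langle u,p\rangle=1$. Hence Proposition 3 implies Theorem 1.

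### 4.3 The law of the solution

For a face $F$ of codimension $j\ge1$, let $N_F$ be its normal cone and $S_F$ the set of unit vectors in $N_F$. Give $F\times S_F$ the product $\mu$ of Lebesgue measure and spherical measure, using counting measure in dimension zero.

For $(p,\xi)\in F\times S_F$, let $p_\parallel$ be the projection of $p$ on the linear space parallel to $F$. Define

$$a=\langle p,\xi\rangle,\qquad h=(|p|^2-1)_+^{1/2},\qquad C_F=\{(p,\xi):h>0,\ a<1\}.$$

We have $a\ge0$ because $0\in P$. On $C_F$, define

$$t=\sqrt{1+h^2-a^2}=|p-a\xi|,\qquad\omega=|p_\parallel|^2/t^2\in[0,1].$$

Note that $\omega=1$ if $j=1$, and $\omega=0$ if $j=n$.

We use four more functions of $(h,a)$:

$$s=\frac{t+ah}{1-a^2},\qquad x=\frac{h+at}{1-a^2},\qquad z=\frac at,\qquad y=x-z.$$

From $t^2-h^2=1-a^2$ one obtains

$$s^2=1+x^2,\qquad t=s-ax,\qquad h=x-as,\qquad ty=sh. \tag{4}$$

Let $D=(t^2/h)\,\partial_h$. Differentiation gives

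$$\begin{gathered}Dt=t,\qquad Dz=-z,\qquad Dx=s^2/y,\\ \partial_at=-z,\qquad t\,\partial_az=1+z^2,\qquad t\,\partial_ax=s^2.\end{gathered} \tag{5}$$

Finally, put

$$\varphi_j=h^{j-1}s^{j-n}t^{-j},\qquad g_j=\frac{t^2}{h}\varphi_j=y^{j-2}s^{2-n}.$$

Then $\varphi_j=y\varphi_{j-1}$. For fixed $a$, we have $\varphi_j\,dh=y^{j-1}s^{-n}\,dx$. At $a=0$, the function $\varphi_j=h^{j-1}(1+h^2)^{-n/2}$ is proportional to the density of $(\chi^2_j/\chi^2_{n-j})^{1/2}$.

**Lemma 1.** *Let $\varsigma$ be the area of the unit sphere. For every bounded measurable $\Psi$,*

$$\mathbb E\big[\Psi(h,j)\,1\{0<h<\infty\}\big]=\frac1\varsigma\sum_F\int_{C_F}\Psi(h,j)\,t^{j-n}\,\omega\,g_j\,d\mu .$$

*Proof.* Let $0<h(u)<\infty$, and let $p=p(u)$ lie in the relative interior of $F$. The optimality condition for $p$ is that $w-p\in N_F$ for some multiple $w$ of $u$. Taking the inner product with $p$ shows that this multiple is positive. Since $|p|>1$, the vector $p$ is not parallel to $u$. Hence $w=p+\rho\xi$, where $\rho>0$, $\xi\in S_F$, and $\xi$ is not parallel to $p$.

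For points of this form, let $\psi(w)=\langle w,p\rangle/|w|$. Then

$$\partial_\rho\psi=-\rho t^2/|w|^3,$$

so $\psi$ decreases strictly from $|p|$ to $a$ as $\rho$ increases from $0$ to $\infty$. The equation $\psi=1$ thus has a root exactly when $(p,\xi)\in C_F$. By (4), the root is $\rho=ty$, and there $|w|=ts$. Conversely, each such $w$ gives a direction $u=w/|w|$ with $p(u)=p$.

The area of the radial projection of the surface $\{\psi=1\}$, counted with multiplicity, is the absolute flux of $w/|w|^n$ through it. The volume element in our coordinates is $\rho^{j-1}d\rho\,d\mu$. Since $p$ is the projection of $w$ on the affine hull of $F$, we have $\langle w,\nabla\psi\rangle=|p_\parallel|^2/|w|$. The flux density with respect to $\mu$ is therefore

$$\frac{\rho^{j-1}}{|w|^n}\cdot\frac{\langle w,\nabla\psi\rangle}{|\partial_\rho\psi|}=\omega\,\rho^{j-2}|w|^{2-n}=t^{j-n}\,\omega\,g_j .$$

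It remains to check multiplicity. The direction $u$ determines $p$ and $F$. If it corresponds to two points $w$, then $u$, and hence $p$, lies in the span of $N_F$. In that case $\omega=0$, and such points contribute no area. ∎

If $P$ is a cone, then $a=0$, $\omega=1$ and $t=|p|$ on every face with $j<n$. Polar coordinates in $F$ show that $h$ has density proportional to $\varphi_j(h,0)$ on each such face. This proves the equality case of Proposition 3.

### 4.4 A divergence identity

For functions $W_1,\dots,W_{n-1}$ of $(h,a)$, with $W_0=W_n=0$, define

$$\begin{aligned}\mathcal A_jW&=DW_j-(j-1)zW_{j-1},\\ \mathcal B_jW&=(n-j)W_j+(n-2j+2)zW_{j-1}+t\,\partial_aW_{j-1}.\end{aligned}$$

The next identity is a polyhedral relative of the Minkowski integral formulas for hypersurfaces (Hsiung, 1954).

**Lemma 2.** *Suppose each $W_j$ is the minimum of finitely many smooth functions on $[0,\infty)\times[0,1)$. Suppose that it vanishes at $h=0$, for large $h$, and for $a$ near one. Then*

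$$\sum_F\int_{C_F}t^{j-n}\big[\omega\,\mathcal A_jW+(1-\omega)\,\mathcal B_jW\big]\,d\mu=0 .$$

*Derivatives of $W_j$ may be taken from any function that attains the minimum.*

*Proof.* Put $f_j=t^{j-n}W_j$, extended by zero outside $C_F$. We apply the divergence theorem twice on $F\times S_F$.

First, for fixed $\xi$, consider the field $f_jp_\parallel$ on $F$. Here $a$ is constant and $\langle p_\parallel,\nabla h\rangle=\omega t^2/h$. The divergence is

$$(n-j)f_j+\omega Df_j=t^{j-n}\big[(1-\omega)(n-j)W_j+\omega DW_j\big].$$

Second, for fixed $p$ and $j\ge2$, consider the field $f_{j-1}\nabla a$ on the $(j-1)$-dimensional set $S_F$. The spherical gradient is $\nabla a=p-p_\parallel-a\xi$. It has squared length $(1-\omega)t^2$ and divergence $-(j-1)a$. The divergence of the field is thus

$$t^{j-n}\big[-(j-1)zW_{j-1}+(1-\omega)\{(n-j+1)zW_{j-1}+t\,\partial_aW_{j-1}\}\big].$$

The two divergences add up to the integrand in the lemma.

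Both fields are continuous, have compact support, and have integrable derivatives. The only unbounded factor is $|\nabla h|=|p_\parallel|/h$, which is locally integrable on $F$. Where two functions tie for the minimum, their gradients along $F$ or $S_F$ agree almost everywhere. So the divergence theorem applies.

The boundary terms are indexed by pairs $F'\subset F$, where $F$ has codimension $j\ge1$ and $F'$ is a facet of $F$. Equivalently, $N_F$ is a facet of $N_{F'}$. Let $e$ be the outer unit normal of $F'$ within $F$. The outer normal of $N_F$ within $N_{F'}$ is then $-e$. The first field on $F\times S_F$ contributes $\int_{F'\times S_F}f_j\langle p,e\rangle$. The second field on $F'\times S_{F'}$ contributes the negative of this. All boundary terms cancel. ∎

The weight $\omega$ depends on the polyhedron, but it enters Lemmas 1 and 2 linearly. It therefore suffices to find $W$ with $\mathcal A_jW\le(\alpha-1\{h^2>q_j\})g_j$ and $\mathcal B_jW\le0$. These two inequalities do not involve $P$.

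### 4.5 Solving the two inequalities

For $1\le j\le n-1$, define

$$U_j(h,a)=\int_0^h\varphi_j(h',a)\,dh',\qquad V_j(h,a)=\int_x^\infty(v-z)^{j-1}(1+v^2)^{-n/2}\,dv .$$

Both are smooth on $[0,\infty)\times[0,1)$. At $a=0$ they are the two tails of the unnormalized reference density.

**Lemma 3.** *For $h>0$ and $0\le a<1$:*

1. *$\mathcal A_jU\le g_j$ and $\mathcal A_jV=-g_j$ for $1\le j\le n-1$.*
2. *$\mathcal B_jV\le0$ and $\mathcal B_jU\le0$ for $2\le j\le n$.*
3. *If $2\le j\le n-1$ and $(1-\alpha)V_j\le\alpha U_j$, then $(1-\alpha)V_{j-1}\le\alpha U_{j-1}$.*
4. *If $1\le j\le n-1$ and $h^2>q_j$, then $(1-\alpha)V_j\le\alpha U_j$.*

*Proof. Part 1.* We have $DU_j=g_j$ and $zU_{j-1}\ge0$. By (5), $DV_j=-g_j+(j-1)zV_{j-1}$.

*Part 2, for $V$.* By (5),

$$t\,\partial_aV_{j-1}=-g_j-(j-2)(1+z^2)V_{j-2}.$$

The derivative in $v$ of $(v-z)^{j-2}(1+v^2)^{1-n/2}$ is

$$\frac{(j-2)(1+z^2)(v-z)^{j-3}-(n-2j+2)z(v-z)^{j-2}-(n-j)(v-z)^{j-1}}{(1+v^2)^{n/2}}.$$

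The function being differentiated equals $g_j$ at $v=x$ and tends to $1\{j=n\}$ at infinity. Integrating from $x$ to $\infty$ gives $\mathcal B_jV=-1\{j=n\}\le0$.

*Part 2, for $U$.* Fix $a$. Write $\bar h$ and $\bar t$ for the values at the point of evaluation, and let unbarred letters vary with $h\in(0,\bar h)$. Put $\ell=\bar t/t\ge1$ and $L=n-j+1$, so that $n-2j+2=L-j+1$. By (5),

$$t\,\partial_a\log\varphi_{j-1}=-Lx+(j-1)z=-Ly-(L-j+1)z.$$

Differentiating under the integral and using $\varphi_j=y\varphi_{j-1}$, we obtain

$$\bar t\,\mathcal B_jU=\int_0^{\bar h}\Big\{(j-1)a(\ell^2-1)-\ell ty-L(\ell-1)\big[\ell ty+(\ell+1)a\big]\Big\}\varphi_{j-1}\,dh. \tag{6}$$

Only the first term can be positive. We remove it by integrating by parts.

For fixed $a$, (5) gives $dt/dx=ty/s^2$ and $dy/dx=1+zy/s^2$. The function $J=y^{j-1}s^{-n}(\bar t^2-t^2)$ vanishes at $h=0$ and at $h=\bar h$. Its derivative is

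$$\frac{dJ}{dx}=y^{j-2}s^{-n}\,\frac{t^2}{s^2}\Big\{(\ell^2-1)\big[(j-1)(s^2-y^2)-Lxy\big]-2y^2\Big\}.$$

By (4), $t^2(s^2-y^2)/s^2=1-a^2$ and $ty/s^2=h/s$. Also $tx=ty+a$. Integrating $dJ$ and multiplying by $a/(1-a^2)$ therefore gives

$$\int_0^{\bar h}(j-1)a(\ell^2-1)\,\varphi_{j-1}\,dh=\int_0^{\bar h}\kappa\big[2ty+L(\ell^2-1)(ty+a)\big]\varphi_{j-1}\,dh, \tag{7}$$

where

$$\kappa=\frac{ah}{(1-a^2)s}=\frac{ah}{t+ah}\le\frac12 .$$

After substituting (7) in (6), the expression in braces becomes

$$-(\ell-2\kappa)\,ty\;-\;L(\ell-1)\big[\ell-\kappa(\ell+1)\big]ty\;-\;L(1-\kappa)(\ell^2-1)\,a.$$

Each term is nonpositive, because $\ell\ge1$ and $\kappa\le1/2$.

*Part 3.* For fixed $a$, the function $y$ increases with $h$, so $U_j\le yU_{j-1}$. In the integral defining $V_j$ we have $v-z\ge y$, so $V_j\ge yV_{j-1}$. The claim follows.

*Part 4.* For fixed $a$, the function $z$ decreases with $h$. Changing variables from $h'$ to $v=x(h',a)$ shows that

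$$V_j(h,a)\le\int_h^\infty\varphi_j(h',a)\,dh'.$$

Next, write $r=\sqrt{1+h^2}$. Then

$$\frac{\varphi_j(h,a)}{\varphi_j(h,0)}=\Big(\frac rs\Big)^{n-j}\Big(\frac rt\Big)^{j}.$$

Both $t/r$ and $h/r$ are nondecreasing in $h$, and hence so is $s/r$. The displayed ratio is therefore nonincreasing in $h$. It follows that

$$\frac{V_j(h,a)}{U_j(h,a)}\le\frac{\int_h^\infty\varphi_j(h',0)\,dh'}{\int_0^h\varphi_j(h',0)\,dh'}.$$

When $h^2>q_j$, the right side is at most $\alpha/(1-\alpha)$. ∎

### 4.6 Proof of Proposition 3

Take

$$W_j=\min\{\alpha U_j,\ (1-\alpha)V_j\}.$$

At $a=0$ this is, up to a weight, the usual solution of a Stein equation for the indicator of a tail (Stein, 1986). We check the two inequalities.

Suppose first that $(1-\alpha)V_j\le\alpha U_j$. By part 3 of Lemma 3, $W_{j-1}=(1-\alpha)V_{j-1}$. Part 1 then gives $\mathcal A_jW=(\alpha-1)g_j$. In the opposite case, part 4 gives $h^2\le q_j$. Since $W_{j-1}\ge0$, we then have $\mathcal A_jW\le\alpha DU_j=\alpha g_j$. In both cases,

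$$\mathcal A_jW\le\big(\alpha-1\{h^2>q_j\}\big)g_j,\qquad1\le j\le n-1. \tag{8}$$

Next, $W_{j-1}$ equals one of its two branches, and $W_j$ is at most the corresponding branch at index $j$. Since $n-j\ge0$, part 2 gives

$$\mathcal B_jW\le0,\qquad2\le j\le n. \tag{9}$$

The remaining terms, $\mathcal A_nW$ and $\mathcal B_1W$, have weight zero in Lemma 2.

Let $\chi(h,a)\in[0,1]$ be smooth, nonincreasing in each argument, and zero for large $h$ and for $a$ near one. Since $W\ge0$, we have $\mathcal A_j(\chi W)\le\chi\mathcal A_jW$ and $\mathcal B_j(\chi W)\le\chi\mathcal B_jW$. Lemma 2 applied to $\chi W$, together with (8) and (9), gives

$$0\le\sum_{F:\,j<n}\int_{C_F}\chi\,\big(\alpha-1\{h^2>q_j\}\big)\,t^{j-n}\,\omega\,g_j\,d\mu .$$

By Lemma 1, the measure $t^{j-n}\omega g_j\,d\mu$ is finite. Let $\chi$ increase to one and apply Lemma 1 again. This yields

$$\mathbb E\big[(\alpha-1\{h^2>q_j\})\,1\{0<h<\infty\}\big]\ge0 .$$

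Proposition 3 and Theorem 1 follow. ∎

## 5 Illustration: Portfolio Selection

With normal returns, the sample covariance matrix is Wishart, so the Markowitz problem does not fit Section 1.2 directly. It does fit a regression version of Theorem 1.

Let $X=Z\Gamma+G$, where $Z$ is a fixed $n\times r$ matrix of rank $r<n$, and the rows of $G$ are i.i.d. $N(0,\Sigma)$. For a given $g\ne0$, the null hypothesis is $\Gamma'g\in\mathcal N$. Let $\hat\pi$ minimize $|\pi|^2$ subject to $Z'\pi=g$ and $X'\pi\in\mathcal N$. Set

$$h^2=\frac{|\hat\pi|^2}{g'(Z'Z)^{-1}g}-1,$$

with $h=\infty$ if the problem is infeasible. Define $j$ as before, using the covariance matrix of the least squares residuals.

**Proposition 4** (Regression). *Theorem 1 holds for this test, with $\nu=\Gamma'g$ and with $n-r+1$ in place of $n$ in the definition of $q_j$.*

*Proof.* Let $\pi_0=Z(Z'Z)^{-1}g$ and $u=\pi_0/|\pi_0|$. The space $E=\operatorname{span}(u)+\ker Z'$ has dimension $n-r+1$. With $p=\pi/|\pi_0|$, the constraint $Z'\pi=g$ says that $p\in E$ and $\langle u,p\rangle=1$. The remaining constraint is then

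$$p\in P=\{p\in E:\Gamma'g+|\pi_0|\,G'p\in\mathcal N\}.$$

Under the null, $P$ contains the origin. Its law is invariant under rotations of $E$, and $E\cap u^\perp$ is the residual space. The argument of Section 4.2 now applies within $E$. ∎

Let the rows of the $n\times k$ return matrix $X$ be i.i.d. $N(R,Q)$, with $R$ and $Q$ unknown and $n\ge3$. The problem studied by HSS is

$$\min\ \theta'Q\theta\quad\text{s.t.}\quad R'\theta=\mu_0,\quad\theta\in\Theta, \tag{10}$$

where $\mu_0$ is the target return and $\Theta$ is the simplex. We allow $\Theta$ to be any known polyhedron.

For a candidate $\theta$, let $Z=(\mathbf 1,\ X\theta-\mu_0\mathbf 1)$. Retain $\theta$ if both of the following hold:

- The level-$\beta$ $t$-test that the returns $X\theta$ have mean $\mu_0$ does not reject.
- For some $\eta\in\mathbb R$, the test of Proposition 4 with $g=(\eta,-1)'$ and $\mathcal N=N_\Theta(\theta)$ does not reject.

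**Proposition 5** (Portfolio inference). *For any number of assets, every solution $\theta$ of (10) with $\theta'Q\theta>0$ is retained with probability at least $(1-\alpha)(1-\beta)$.*

*Proof.* The $t$-test depends only on $X\theta$ and accepts with probability $1-\beta$. Given $X\theta$, the matrix $X$ follows the normal regression model on $Z$. The intercept is $R$ and the slope is $Q\theta/\theta'Q\theta$.

The optimality conditions give a scalar $\lambda$ with $\lambda R-Q\theta\in N_\Theta(\theta)$. Hence $\Gamma'g\in N_\Theta(\theta)$ at $\eta=\lambda/\theta'Q\theta$. By Proposition 4, this value of $\eta$ is accepted with conditional probability at least $1-\alpha$. ∎

Two related problems need no search over $\eta$ and no separate $t$-test. In both, take $Z=(\mathbf 1,X\theta)$.

For the minimum-variance portfolio over $\Theta$, the optimality condition is $-Q\theta\in N_\Theta(\theta)$. Proposition 4 applies with $g=(0,-1)'$.

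For the long-only portfolio with the highest Sharpe ratio, let $X$ contain excess returns. The optimality conditions say that the regression intercepts are zero for the assets held and nonpositive for all others. Proposition 4 applies with $g=(1,0)'$, and the test rejects when

$$\frac{n-1-j}{j}\,h^2>F_{j,n-1-j}(1-\alpha).$$

If short sales are unrestricted, all the conditions are equalities. This is then the test of Gibbons, Ross and Shanken (1989), which requires fewer assets than periods. De Roon, Nijman and Werker (2001) give asymptotic tests under short-sale constraints. Proposition 4 gives a finite-sample test under those constraints, for any number of assets. An asset that is not held costs a degree of freedom only if its inequality is active in the sample.

## 6 Conclusion

For normal data, Hotelling's distribution with the observed number of active conditions is a valid reference distribution for every polyhedral hypothesis. Neither the dimension nor the covariance matrix is restricted. This yields finite-sample confidence sets for the solutions of linear and quadratic programs in which every coefficient may be estimated.

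Three limitations remain. First, the proof uses the rotation invariance of the error matrix, and we claim no dimension-free result for other distributions. Second, the test is informative only when fewer than $n$ independent conditions are active, so very large programs may need the supplementary $t$-tests of Section 3.3. Third, when the constraint matrix is estimated, projecting out the multipliers is conservative and requires a non-convex search.
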